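\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\G}{\mathbf{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\av}{\mathop{\mathbb{E}}}

\title{Torsion and cyclic base change beyond the square root of the volume}
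\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron and Lipnowski used cyclic base change to find lattices of fundamental rank $2$, of prime level, whose torsion cohomology grows exponentially with the square root of the covolume. We improve their bound by a power of the covolume, for base change of any degree. The exponent $1/2$ becomes $2/3$ in $\SL_2(\C)\times\SL_2(\C)$. In $\SL_3(\C)$ it becomes $5/8$, and $11/16$ for all large weights in a ray with at most one exception. The exponents $2/3$ and $11/16$ are the ones predicted by base change for torsion classes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Growth of torsion in higher fundamental rank}
Let $\Gamma$ be a uniform arithmetic lattice in a semisimple group $G$, and let $M$ be a strongly acyclic $\Gamma$-module \cite[\S 4]{BV}. The cohomology of every finite index subgroup with coefficients in $M$ is then finite. How large is it? Bergeron and Venkatesh \cite{BV} prove exponential growth in the covolume when the fundamental rank $\delta(G)$ is $1$, and conjecture subexponential growth otherwise. For $\delta(G)>1$, Lipnowski \cite{Lip} and Bergeron--Lipnowski \cite{BL} obtain lower bounds from a Galois symmetry. We work in their situation.

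Let $E/F$ be a cyclic extension of number fields of degree $d\geq2$, with group $\Sigma=\langle\sigma\rangle$. Let $\G\subset\SL_{m_0}$ be a simply connected, absolutely almost simple $F$-group which is anisotropic over $E$. Put $G=\G(E\otimes\R)$, let $X$ be its symmetric space, and assume that $\delta(G^\sigma)=1$. Fix a torsion-free $\Sigma$-stable subgroup $\Gamma$ of finite index in $\G(O_E)$. For an ideal $\n\subset O_F$ of norm $|\n|$, let $\Gamma(\n)\subset\Gamma$ be the principal congruence subgroup of level $\n O_E$. Its covolume is roughly $|\n|^{d\dim\G}$. We study
$$h(\n,M)=\sum_j\log|H^j(\Gamma(\n),M)|.$$
Levels are always prime to a fixed integer $n_0$, divisible by $2d$ and by the bad primes of our data. Implied constants depend only on $\G$, $E$, $\Gamma$ and the coefficient modules.

\subsection{Coefficients}
Let $M$ be a $\Gamma\rtimes\Sigma$-stable lattice in an algebraic $\Q$-representation $\rho$ of $(\mathrm{Res}_{E/\Q}\G)\rtimes\Sigma$. For a generator $g$ of $\Sigma$, let $h_t^{\rho,i,g}$ be the trace of the heat kernel on $\rho$-valued $i$-forms on $X$ composed with $g$ \cite[\S3.2]{BL}. Let $H^0_t$ be the scalar heat kernel. We call $M$ \emph{admissible} if:
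\begin{enumerate}
\item $\Gamma$ acts trivially on $M/\ell M$ for each prime $\ell\mid d$;
\item $\rho$ is strongly acyclic, and for some $\eta>0$ and all $i$, $g$,
\begin{equation}\label{heat}
|h_t^{\rho,i,g}(x\rtimes g)|\ll e^{-\eta t}H^0_t(x)\qquad(t>0,\ x\in G).
\end{equation}
\end{enumerate}
The proof of the main theorem of \cite{BL} uses both conditions. The estimate \eqref{heat} is asserted there for all strongly acyclic $\rho$ \cite[Proposition 3.4]{BL}. It holds for large weights but fails for some small ones (\S\ref{s:heat}), so we make it a hypothesis.

Let $c(M)$ be the twisted $L^2$-torsion of $(\Gamma,M)$, summed over the generators of $\Sigma$; see \S\ref{s:c}. Suppose, as in \cite{BL}, that $d$ is prime, that $\G$ is quasi-split at infinity, that $H^1(\Sigma,G)=\{1\}$, and that $M\otimes\C$ is a sum of representations $\rho_0^{\otimes d}$ on which $\sigma$ permutes the factors. Then \cite[\S\S6--7]{BL} gives
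\begin{equation}\label{cM}
c(M)=c_\Gamma\sum_{\rho_0}t^{(2)}_{X^\sigma}(\rho_0),\qquad c_\Gamma\neq0,
\end{equation}
where $t^{(2)}_{X^\sigma}$ is the usual $L^2$-torsion. The summands are non-zero and of the same sign \cite[\S5]{BV}, so $c(M)\neq0$. In this case \cite[Theorem 1.4]{BL} states that, along prime levels,
$$\limsup\ h(\n,M)/|\n|^{\dim\G}>0.$$

Let $r\geq1$ be the $F$-rank of the quasi-split inner form of $\G$. We gain a power, at every large prime level.

\begin{thm}\label{T1}
Let $M$ be admissible with $c(M)\neq0$. If $\n\neq O_F$ divides a sufficiently large rational prime, then
$$h(\n,M)\gg|\n|^{\dim\G+(d-1)r}.$$
\end{thm}

What exponent should one expect? Let $N$ be the number of positive roots of $\G$. The logarithm of the torsion of level $\n$ over $F$ has size $|\n|^{\dim\G}$. A typical eigenclass should generate a representation of $\G(O_F/\n)$ of dimension about $|\n|^N$. Its conjectural base change \cite{CV,Lip} should generate one of $\G(O_E/\n)$ of dimension about $|\n|^{dN}$. This heuristic leads to
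$$\kappa=\dim\G+(d-1)N.$$
In type $A_1$, Theorem \ref{T1} reaches $\kappa$. In other types we prove the following, where $P(\n)$ is the largest prime factor of $|\n|$.

\begin{thm}\label{T2}
Suppose either that $\G$ is an inner form of $\SL_m$, or that $\n$ is a square. Let $M,M'$ be admissible, let $\varepsilon>0$, and let $|\n|$ be sufficiently large.
\begin{enumerate}
\item If $c(M)\tr(\sigma|M')\neq c(M')\tr(\sigma|M)$ and $\n=nO_F$ with $n\in\Z$, then
$$h(\n,M)+h(\n,M')\gg_\varepsilon|\n|^{\kappa-\varepsilon}.$$
When $n$ is prime this holds with $\varepsilon=0$.
\item If $c(M)\neq0$, then $h(\n,M)\gg_\varepsilon P(\n)^{-C_\varepsilon}|\n|^{\kappa-\varepsilon}$ for some $C_\varepsilon$.
\end{enumerate}
\end{thm}

Call $c(M)/\tr(\sigma|M)$ the \emph{slope} of $M$. For inner forms of $\SL_m$ and any infinite sequence of rational prime levels, part (1) gives $\limsup h(\n,M)/|\n|^\kappa>0$ for all slopes with at most one exception. Part (2) has no exception. It gives the exponent $\kappa-o(1)$ whenever $P(\n)=|\n|^{o(1)}$, for instance in towers.

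\medskip
\noindent{\it Example.} Let $F=\Q$, let $E$ be imaginary quadratic, and let $\G$ be the norm one group of a division algebra of degree $3$. Then $G=\SL_3(\C)$. A multiple of $\Sym^k\otimes\overline{\Sym^k}$ is defined over $\Q$. It contains a lattice $M_k$ stable under $\Sigma$ and the integral model of $\G$ over $O_E$. If $\Gamma$ is trivial modulo $2$, then $M_k$ is admissible for large $k$. By \eqref{cM} and \cite[Proposition 1.3]{MP}, its slope is a non-constant rational function of $k$, so the slopes are eventually distinct. Thus $h(q,M_k)\gg q^{10}$ for all large $k$. Along any sequence of primes, $\limsup h(q,M_k)/q^{11}>0$ for all large $k$ but at most one.

For the three families of examples in \cite{BL}, at a rational prime level $q$, the bounds compare as follows.
$$\begin{array}{c|c|c|c|c}
G&\text{covolume}&\text{\cite{BL}}&\text{Theorem \ref{T1}}&\text{Theorem \ref{T2}(1)}\\ \hline
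\SL_2(\C)^d&q^{6d}&q^6&q^{2d+4}&q^{2d+4}\\
\SL_3(\C)&q^{16}&q^8&q^{10}&q^{11}\\
\SL_4(\C)&q^{30}&q^{15}&q^{18}&q^{21}
\end{array}$$

\subsection{}
As in \cite{Lip,BL}, we combine the twisted trace formula with the theorem of Bismut and Zhang \cite{BZ}. We apply them to $M\otimes\psi$, where $\psi$ is a $\Sigma$-invariant character of a unipotent subgroup of $\G(O_E/\n)$. Only the $\Sigma$-invariant conjugates of $\psi$ contribute to the twisted torsion, but all its conjugates contribute to $h(\n,M)$. This is the source of the gain. Exploiting the size of representations of the congruence quotient is an idea familiar from Sarnak--Xue \cite{SX}. Primes dividing $d$ are handled by Smith theory, as in \cite{BL}; see also \cite{Ki,TV}.

The main difficulty is the torsion at primes dividing the level, where the conjugates of $\psi$ are congruent to each other. For Theorem \ref{T1} we trade $\psi$ for a generic character of a torus. For Theorem \ref{T2} we discard torsion of small exponent, in the spirit of Faltings' almost mathematics, and cancel its contribution by a congruence.

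\section{Twisted torsion, prime by prime}

\subsection{}
Fix a smooth $\Gamma\rtimes\Sigma$-invariant triangulation of $X$ in which the stabilizer of a simplex fixes it pointwise \cite{Il}. Let $\Lambda\subset\Gamma$ be $\Sigma$-stable of finite index and put $Y=\Lambda\backslash X$. For a $\Lambda\rtimes\Sigma$-module $L$, the group $\Sigma$ acts on the cochain complex $C(\Lambda,L)$ of $Y$.

The components of $Y^\Sigma$ are closed manifolds $\Lambda^\delta\backslash X^\delta$, with $\delta\in\Lambda\sigma$ and $\delta^d=1$. The centralizer $G^\delta$ is a connected inner form of $G^\sigma$. It has fundamental rank $1$, so these components have odd dimension.

For a subgroup $S\subset\Sigma$ put $\mu_S=\mu([\Sigma:S])\,|S|$, where $\mu$ is the M\"obius function. Every representation $A$ of $\Sigma$ in characteristic $0$ satisfies
\begin{equation}\label{artin}
\sum_S\mu_S\dim A^S=\sum_{g\text{ generator}}\tr(g|A).
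\end{equation}
When the cohomology is finite, we set
\begin{equation}\label{tau}
\tau(\Lambda,L)=\sum_S\mu_S\sum_j(-1)^{j+1}\log|H^j(C(\Lambda,L)^S)|.
\end{equation}

\begin{lem}\label{euler}
Let $\phi(s,H)$ be a number attached to each $\Sigma$-orbit of simplices $s$ of $Y$ and each subgroup $H$ of the stabilizer $\Sigma_s$. Suppose that for $s\subset Y^\Sigma$ it depends only on $H$ and on the component containing $s$. Then
$$\sum_S\mu([\Sigma:S])\sum_{s\bmod\Sigma}(-1)^{\dim s}\phi(s,S\cap\Sigma_s)=0.$$
\end{lem}
\begin{proof}
If $\Sigma_s\neq\Sigma$, then $\Sigma_s\subset\Sigma^p$ for some prime $p\mid d$. For $S$ of index prime to $p$, the terms of $S$ and $S\cap\Sigma^p$ cancel, and all other terms vanish. The remaining simplices lie in $Y^\Sigma$, whose components have Euler characteristic $0$.
\end{proof}

\begin{prop}\label{CM}
Let $L=M\otimes L'$, where $L'$ is a lattice on which $\Lambda\rtimes\Sigma$ acts through a finite group. Then $\tau(\Lambda,L)=\sum_g\log T^g(\Lambda,L)$, where $g$ runs over the generators of $\Sigma$ and $T^g$ is the equivariant analytic torsion.
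\end{prop}
\begin{proof}
Give $M$ its homogeneous metric and $L'$ an invariant one. As in \cite[\S9]{BL}, use the invariant Morse function attached to the triangulation. Its Thom--Smale complex is $C=C(\Lambda,L)$, and its Hessian is positive in directions normal to $Y^\Sigma$.

By \cite[Theorem 0.2]{BZ}, $\log T^g$ differs from the logarithm of the equivariant Reidemeister torsion of $C$ by two terms. The first is an integral over $Y^\Sigma$, linear in the logarithmic derivatives of the volume forms on the eigenbundles of $g$. These volume forms are flat, because $G^\delta$ is connected, semisimple and transitive on $X^\delta$. The second is a sum over the critical points in $Y^\Sigma$, which for our function is a linear combination of the Euler characteristics of the components. So both terms vanish. For the same reasons, changing the Riemannian metric does not affect $T^g$ \cite[Theorem 0.1]{BZ}.

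By \eqref{artin}, $\sum_g\log T^g$ is therefore the sum over $S$ of $\mu_S$ times the logarithm of the Reidemeister torsion of $C^S$. This equals $\tau(\Lambda,L)$, up to alternating sums of the logarithms of the covolumes of the lattices $(C^j)^S$ \cite[\S2]{BV}. Put $H=S\cap\Sigma_s$. The orbit of $s$ contributes $[\Sigma:S\Sigma_s]$ orthogonal copies of $L_s^H$, with squared norm multiplied by $|S|/|H|$. Its contribution to $|S|\log\mathrm{covol}$ is thus
$$[\Sigma:\Sigma_s]\,|H|\Big(\log\mathrm{covol}(L_s^H)+\tfrac12\rk(L_s^H)(\log|S|-\log|H|)\Big).$$
The terms in $\log|S|$ cancel because $C^S\otimes\Q$ is acyclic. The others cancel by Lemma \ref{euler}.
\end{proof}

\subsection{Localization}
Let $n$ be the least positive integer in $\n$. Fix a prime $\ell$, let $\ell^a$ be its exact power in $n$, and put $\OO=W(\overline\F_\ell)[\zeta_{\ell^a}]$. Let $\varpi$ be a uniformizer and $e=\varphi(\ell^a)$ the ramification index. We fix an embedding $\Z[\zeta_n]\subset\OO$, and write $\len A=e^{-1}\mathrm{length}_\OO A$. Define $\tau_\ell(\Lambda,L)$ for $\OO$-lattices by replacing $\log|\cdot|$ with $\len$ in \eqref{tau}. With $h_\ell(M)=\len H^*(\Gamma(\n),M\otimes\OO)$ we have
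$$h(\n,M)=\sum_\ell h_\ell(M)\log\ell.$$

\begin{lem}\label{smith}
For every prime $\ell$ and every character $\psi:\Lambda\rtimes\Sigma\to\OO^\times$ of finite order,
$$|\tau_\ell(\Lambda,M\otimes\psi)|\ll\len H^*(\Lambda,M\otimes\psi),$$
uniformly in $\ell$, $\Lambda$ and $\psi$.
\end{lem}
\begin{proof}
Put $L=M\otimes\psi$ and $C=C(\Lambda,L)$. We bound each $\len H^*(C^S)$. The complex $C^S$ is a direct summand of the invariants under the Sylow $\ell$-subgroup of $S$. So we may assume that $S$ is a non-trivial $\ell$-group; then $a=0$. The kernel of $H^*(C^S)\to H^*(C)$ is killed by $|S|$, and $\dim H^*(C/\ell)\leq2\len H^*(C)$. It therefore suffices to show that $\dim H^*(C^S/\ell)\ll\dim H^*(C/\ell)$.

For $Z\subset Y$ write $b(Z)=\dim H^*(Z,\bar\psi)$, where $\bar\psi=\psi\bmod\ell$. By admissibility, $\dim H^*(C/\ell)=\rk M\cdot b(Y)$. Smith's inequality $b(Y^{S'})\leq b(Y)$ holds for all $S'\subset S$. Indeed, a group of order $\ell$ acts trivially on the fibres of $\bar\psi$ over its fixed set, so one may compare Tate hypercohomology as for constant coefficients, and then iterate.

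Filter $C^S$ by the stabilizers $S'\subset S$ of the simplices. Let $S''$ be the next larger subgroup, with $Y^{S''}=\emptyset$ if $S'=S$. The graded piece for $S'$ consists of the $S/S'$-invariant cochains of $(Y^{S'},Y^{S''})$ with coefficients in the local system $L^{S'}$. This system is saturated in $L$, so on each component $L^{S'}/\ell$ is a sum of at most $\rk M$ copies of $\bar\psi$. The relative cohomology modulo $\ell$ thus has dimension at most $2\rk M\cdot b(Y)$. The cyclic group $S/S'$ acts freely on the simplices involved. In degrees at most $\dim X$, the Cartan--Leray spectral sequence now gives the required bound.
\end{proof}

\section{A limit formula with characters}

\subsection{The heat kernel estimate}\label{s:heat}
Suppose that the highest weights of $\rho$ are $k\lambda$, with $\lambda$ in a fixed finite set of weights not fixed by the Cartan involution. By Kuga's formula, the Hodge Laplacian is the Bochner Laplacian plus the difference of the Casimir operators of $G$ on $\rho$ and of a maximal compact subgroup $K$ on the fibre. Restriction to a maximal torus of $K$ strictly shortens every Weyl conjugate of $\lambda$, so this difference is at least $ck^2-O(k)$ with $c>0$. Kato's inequality \cite[Proposition 3.1]{MP} then gives \eqref{heat} for large $k$.

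\medskip
\noindent{\it Remark.} Take $G=\SL_2(\C)^2$ and $\rho=\C^2\otimes\C^2$, which is strongly acyclic. Let $\pi_s$ be the principal series of $\SL_2(\C)$ with lowest $K$-type $\Sym^3$, normalized to be unitary for $s\in i\R$. Its Laplace eigenvalue on $\C^2$-valued $1$-forms is $\frac14-s^2$, and $\pi_1$ has bounded $K$-finite matrix coefficients. The twisted trace of $h_t^{\rho,2,\sigma}$ on $\pi_1\otimes\pi_1$ is $\pm e^{3t/2}$. Hence $\|h_t^{\rho,2,\sigma}\|_{L^1}\gg e^{3t/2}$, and \eqref{heat} fails.

\subsection{Test pairs}\label{s:pairs}
Put $R_0=O_F/\n$, $R=O_E/\n O_E$ and $Q=\G(R)$. By strong approximation, $\Gamma/\Gamma(\n)=Q$. For $H\subset Q$ let $\Gamma_H\subset\Gamma$ be its preimage. We use three kinds of pairs $(U,\Psi)$, where $U\subset Q$ is a $\Sigma$-stable subgroup and $\Psi$ is a set of $\Sigma$-invariant characters of $U$, stable under $\mathrm{Gal}(\overline\Q/\Q)$.

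(a) \emph{The level divides a prime $q$.} Over $R_0$ we identify $\G$ with its quasi-split inner form. Let $\mathbf T$ be a maximal $F$-split torus of the latter. Since $\delta(G^\sigma)=1$, the type of $\G$ is $A_1$, $A_2$ or $D_k$ with $k\geq3$. The roots fixed by the Galois action form a system of rank $r$ whose components have type $A$ or $D$. Using an abelian nilradical in each component, choose linearly independent fixed roots $\beta_1,\dots,\beta_r$ whose root groups commute. Let $U\cong R^r$ be the product of these root groups. Call a character of $U$ \emph{non-degenerate} if it is non-trivial on each residue field of each factor $R$. Let $\Psi\cong(R_0^\times)^r$ be the set of $\Sigma$-invariant non-degenerate characters.

(b) \emph{$\G$ is an inner form of $\SL_m$.} Identify $\G$ with $\SL_m$ over $R_0$, and let $U$ be the upper unitriangular group. Fix a primitive additive character $\psi_0$ of $R_0$. Let $\Psi$ consist of the characters $u\mapsto\psi_0(\tr_{R/R_0}\sum a_iu_{i,i+1})$ with $a_i\in R_0^\times$.

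(c) \emph{$\n=\m^2$.} Let $U$ be the kernel of reduction modulo $\m$. The Killing form and the trace identify its dual with $\mathfrak g(O_E/\m)$, where $\mathfrak g=\mathrm{Lie}\,\G$. Let $\Psi$ be the set of elements of $\mathfrak g(O_F/\m)$ which are regular semisimple modulo every prime dividing $\m$.

In each case put $v=[Q^\Sigma:U^\Sigma]$. We extend $\psi\in\Psi$ trivially on $\Sigma$ and write $\tau_\ell(M,\psi)=\tau_\ell(\Gamma_U,M\otimes\psi)$. The symbol $\av_\psi$ denotes the average over $\Psi$.

\subsection{}\label{s:c}
For a generator $g$, put $k_t=\sum_i(-1)^ii\,h_t^{\rho,i,g}$, and let $\mathcal F$ be a relatively compact fundamental domain for $\Gamma$ in $G$. The torsion $\log T^g(\Gamma,M)$ is half the derivative at $0$ of the normalized Mellin transform of
$$\sum_{\delta\in\Gamma g}\int_{\mathcal F}k_t(x^{-1}\delta x)\,dx.$$
Let $c_g(M)$ be the contribution of the elements with $\delta^d=1$, and put $c(M)=\sum_gc_g(M)$. Every other $\delta$ contributes
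$$a_\delta=\frac12\int_0^\infty\!\!\int_{\mathcal F}k_t(x^{-1}\delta x)\,dx\,\frac{dt}t.$$
These contributions converge absolutely, jointly in $t$, $x$ and $\delta$, by \eqref{heat}. Indeed, $\sum_\delta H_t^0(x^{-1}\delta x)$ is bounded for $t\geq1$. For $t\leq1$ it is $O(e^{-c/t})$, because $\delta^d\neq1$ forces a uniform lower bound on the displacement of $\delta$.

\begin{prop}\label{limit}
For each kind of test pair, as $|\n|\to\infty$ and uniformly in the integer $t\geq1$,
$$\sum_\ell\log\ell\cdot\av_\psi\tau_\ell(M,\psi^t)=v\,\big(c(M)+o(1)\big).$$
\end{prop}
\begin{proof}
The family $(\psi^t)_{\psi\in\Psi}$ is a union of Galois orbits. Applying Proposition \ref{CM} to the corresponding lattices $\Z[\psi^t]$ shows that the left side equals $\av_\psi\sum_g\log T^g(\Gamma_U,M\otimes\psi^t)$. In the trace formula for this torsion, the term of $\delta\in\Gamma g$ is multiplied by
$$\chi(\delta)=\tr\big(\delta\mid\Ind_{U\rtimes\Sigma}^{Q\rtimes\Sigma}\psi^t\big).$$

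If $\delta^d=1$, then the image of $\delta$ in $Q\rtimes\Sigma$ is conjugate to $g$, by Lang's theorem and Hensel's lemma. As $|U|$ is prime to $d$, the cosets fixed by $g$ come from $Q^\Sigma$. Hence $\chi(\delta)=v$.

Next we show that $|\chi(\delta)|\leq v$ for all $\delta$. We may suppose that $\n$ is a power of a prime $\p$, with residue field $k$. The Greenberg transform gives connected $k$-groups $\mathcal U\subset\mathcal G$ such that $Q/U=\prod_{\PP\mid\p}(\mathcal G/\mathcal U)(k_\PP)$ and $v=|(\mathcal G/\mathcal U)(k)|$. A point fixed by $\delta$ is determined by one of its components. That component is fixed by a power of $\delta$ which acts as $y\circ\mathrm{Frob}$, with $y\in\mathcal G(\bar k)$. By Lang's theorem this map has exactly $v$ fixed points in $(\mathcal G/\mathcal U)(\bar k)$.

Finally, let $\gamma=\delta^d\neq1$. If $\chi(\delta)\neq0$, then $\gamma$ is conjugate into $U$ modulo $\n$, so $(\gamma-1)^{m_0}\equiv0\bmod\n$. Since $\gamma$ is semisimple, this happens for only finitely many $\n$. We conclude by dominated convergence in
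$$\log T^g(\Gamma_U,M\otimes\psi^t)=v\,c_g(M)+\sum_{\delta^d\neq1}a_\delta\chi(\delta).\qedhere$$
\end{proof}

\section{Bounding the cohomology of a character}

\subsection{}
For an integer $B\geq0$ put
$$w_B(\Lambda,L)=\len\big(\varpi^BH^*(\Lambda,L)\big),\qquad J(B)=1+\frac{a\ell^a}{B+1}.$$
Note that $J=1$ when $\ell\nmid n$. Below, $C$ denotes a positive integer independent of $\n$, $\ell$ and $B$, which may change from line to line. Put $D=\dim X$.

\begin{lem}\label{abelian}
Let $\Lambda'\lhd\Lambda$ have finite index in $\Gamma$. Suppose that $A=\Lambda/\Lambda'$ is abelian, killed by $n$, and generated by $k$ elements. Let $L$ be an $\OO[\Lambda]$-module with $H^*(\Lambda',L)$ of finite length. Then, with $C$ depending only on $k$ and $D$,
$$\sum_{\chi\in\widehat A}w_B(\Lambda,L\otimes\chi)\leq C\,J(B)^k\,w_{\lfloor B/C\rfloor}(\Lambda',L).$$
\end{lem}
\begin{proof}
The prime-to-$\ell$ part of $A$ splits cohomology into a direct sum. By induction we may therefore assume that $A=\langle u\rangle$ has order $\ell^b$, with $1\leq b\leq a$. Fix a primitive $\ell^b$-th root of unity $\zeta$, and put
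$$B'=\Big\lfloor\frac B{D+2}\Big\rfloor,\qquad s=1+\Big\lfloor\frac{B'}{2a\ell^{a-b}}\Big\rfloor.$$
Divide $\{0,\dots,\ell^b-1\}$ into $O(J(B))$ intervals with at most $s$ elements each. For such an interval $\mathcal I$, put $f=\prod_{i\in\mathcal I}(u-\zeta^i)$.

The modules $A_1=\OO[u]/f$ and $A_2=\OO[u]/((u^{\ell^b}-1)/f)$ are syzygies of each other. That is, there are $\OO$-split exact sequences $0\to A_2\to\OO[A]\to A_1\to0$ and $0\to A_1\to\OO[A]\to A_2\to0$. If $H'\to H\to H''$ is exact and $x,y\in\OO$, then $\len(xyH)\leq\len(xH')+\len(yH'')$. Shapiro's lemma and downward induction on the cohomological degree, which is at most $D$, thus give
$$w_{(D+1)B'}(\Lambda,L\otimes A_1)\leq(D+1)\,w_{B'}(\Lambda',L).$$

There are equivariant maps $\bigoplus_{i\in\mathcal I}\OO\to A_1\to\bigoplus_{i\in\mathcal I}\OO$, where $u$ acts on the $i$-th summand by $\zeta^i$. They are multiplication by $f/(u-\zeta^i)$ and evaluation, and their composite is $\mathrm{diag}(f'(\zeta^i))$. For $0<j<\ell^b$, the $\varpi$-adic valuation of $\zeta^j-1$ is $\ell^{a-b+v_\ell(j)}$. So $f'(\zeta^i)$ has valuation at most $2a\ell^{a-b}(s-1)\leq B'$. It follows that
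$$\sum_{\chi(u)\in\zeta^{\mathcal I}}w_{(D+2)B'}(\Lambda,L\otimes\chi)\leq w_{(D+1)B'}(\Lambda,L\otimes A_1).$$
Now sum over the intervals.
\end{proof}

\begin{prop}\label{amplify}
Let $(U,\Psi)$ be of kind {\rm(b)} or {\rm(c)}. Let $L$ be an $\OO[\Gamma]$-module with $H^*(\Gamma(\n),L)$ of finite length. For all $B\geq0$ and $t\geq1$,
$$\av_\psi w_B(\Gamma_U,L\otimes\psi^t)\leq C^{\omega(n)}\big(tJ(B)\big)^C\,\frac v{|\n|^\kappa}\,w_0(\Gamma(\n),L),$$
where $\omega(n)$ is the number of prime factors of $n$.
\end{prop}
\begin{proof}
We write $\lesssim$ and $\approx$ for comparisons up to factors $C^{\omega(n)}$. Characters conjugate under $Q$ give isomorphic cohomology, since $L$ is a $\Gamma$-module. On a group with boundedly many generators, the $t$-th power map has fibres of size at most $t^C$.

(b) We use the mirabolic filtration from the Gelfand--Graev theory of $\mathrm{GL}_m$. Let $U_j\subset U$ consist of the matrices whose first $j-1$ columns are those of the identity. Then $U_2=U$, $U_{m+1}=1$ and $U_j/U_{j+1}\cong R^{j-1}$. The elements $\mathrm{diag}(y,z,\dots,z)\in Q$ with $y\in\mathrm{GL}_{j-1}(R)$ normalize $U_j$ and $U_{j+1}$, and fix $\psi|_{U_{j+1}}$.

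On the $j$-th column, $\psi$ is given by a unimodular vector. Its orbit contains all unimodular vectors if $j\geq3$, and all its multiples by $m$-th powers of units if $j=2$. So $\psi^t|_{U_j}$ has $\gtrsim t^{-C}|R|^{j-1}$ conjugates with the same restriction to $U_{j+1}$. Lemma \ref{abelian} gives
$$w_B(\Gamma_{U_j},L\otimes\psi^t)\lesssim(tJ(B))^C\,|R|^{1-j}\,w_{\lfloor B/C\rfloor}(\Gamma_{U_{j+1}},L\otimes\psi^t).$$
Multiply these inequalities, and use $|R|^{-N}=|\n|^{-dN}\approx v|\n|^{-\kappa}$.

(c) We have $|\Psi|\approx v\approx|\m|^{\dim\G}$. The centralizer of $\psi\in\Psi$ is a maximal torus, so $|Q\psi|\approx|\m|^{2dN}$. The set $Q\psi\cap\Psi$ lies in one fibre of the adjoint quotient of $\mathfrak g$. That fibre is smooth of dimension $2N$, so $|Q\psi\cap\Psi|\lesssim|\m|^{2N}$. Therefore
$$\sum_{\psi\in\Psi}w_B(\Gamma_U,L\otimes\psi^t)\lesssim t^C|\n|^{-(d-1)N}\sum_{\chi\in\widehat U}w_B(\Gamma_U,L\otimes\chi).$$
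Apply Lemma \ref{abelian} and divide by $|\Psi|$.
\end{proof}

\section{Computations at prime level}

In this section $(U,\Psi)$ is of kind (a), $\ell=q$, and $q$ is large. Put $T=\mathbf T(R)$, and let $Z\subset\mathbf T$ be the common kernel of the $\beta_i$, a finite group of bounded order. Write $|R|=q^f$, so that $f\leq[E:\Q]$ and $|U|=q^{fr}$. Our aim is the following bound.

\begin{prop}\label{prime}
We have $|\av_\psi\tau_q(M,\psi)|\ll h_q(M)/|U|$.
\end{prop}

\subsection{Trading $\psi$ for a character of the torus}
Let $I\subset\OO[U]$ be the tensor product of the augmentation ideals of the root groups over the residue fields of $R$. The group $U$ acts on $I$ by translation and $T\rtimes\Sigma$ acts by conjugation. After inverting $q$, it is the sum of all non-degenerate characters of $U$.

Choose an extension $\theta_0$ to $\mathbf T(R_0)$ of each character of $Z(R_0)$. Let $\Theta$ be the resulting set of characters $\theta=\theta_0\circ\Nm$ of $T$, where $\Nm$ is the norm of $R/R_0$. We extend them trivially on $U$ and $\Sigma$.

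\begin{lem}\label{trade}
For every choice of $\Theta$,
$$\av_\psi\tau_q(M,\psi)=\av_{\theta\in\Theta}\tau_q(\Gamma_{TU},M\otimes I\otimes\theta).$$
\end{lem}
\begin{proof}
For $\OO$-lattices $L$ with an action of $TU\rtimes\Sigma$, put $\tau(L)=\tau_q(\Gamma_{TU},M\otimes L)$. As $q\nmid d$, this is additive in exact sequences. By Lemma \ref{euler}, applied to lengths of cochains, it vanishes on modules of finite length. Hence it is a linear function of the character of $L$.

Let $\pi=\sum_S\mu_S\,\OO[\Sigma/S]$. This virtual character equals $d$ on the generators of $\Sigma$ and $0$ elsewhere. By definition, $\tau(L)$ is the alternating length of the cohomology of $C(\Gamma_{TU},M\otimes L\otimes\pi)^\Sigma$. Since $\pi^2=d\pi$, we get $\tau(L\otimes\pi)=d\,\tau(L)$. So $\tau(L)$ depends only on the traces of the elements $utg$, with $u\in U$, $t\in T$ and $g$ a generator.

By Shapiro's lemma, it remains to compare the average traces of $utg$ on $\Ind_{U\rtimes\Sigma}^{TU\rtimes\Sigma}\psi$ and on $I\otimes\theta$. The first vanishes unless $\Nm t=1$. The trace on $I$ vanishes unless $tg$ fixes a non-degenerate character. In that case so does $(tg)^d=\Nm t$, whence $\Nm t\in Z(R_0)$. Averaging over $\Theta$ then gives zero unless $\Nm t=1$.

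If $\Nm t=1$, Hilbert's Theorem 90 lets us assume that $t=1$. The trace on $I\otimes\theta$ is then $\sum_{\psi\in\Psi}\psi(u)$. The trace on the induced module is $\sum_{s\in T^\Sigma}\psi(s^{-1}us)$. Its average over $\Psi$ is the same number, because $|T^\Sigma|=|\Psi|$.
\end{proof}

\subsection{Generic weights}
There are $f$ ring homomorphisms $\iota:R\to\overline\F_q$, and each character $\xi$ of $R^\times$ is a monomial in them. If $\iota$ factors through the residue field $k$, write $\xi|_{k^\times}=(\iota^q)^c$ and put $x_\iota(\xi)=c/(|k|-1)\in\R/\Z$. The map $x_\iota$ is a homomorphism, and it is injective on the characters of $k^\times$. Directly from the definition,
\begin{equation}\label{digits}
x_\iota\Big(\prod_{\iota'}\iota'^{\,b_{\iota'}}\Big)=\frac{b_\iota}q+O\Big(\frac1q\Big)\qquad\text{if all }|b_{\iota'}|\leq q.
\end{equation}
Call a character $\theta$ of $T$ \emph{$\epsilon$-generic} if every $x_\iota(\theta\circ\beta_i^\vee)$ is at distance at least $\epsilon$ from $0$.

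\begin{lem}\label{weights}
Let $V$ be an $\OO[Q]$-module of finite length, let $\theta$ be $\epsilon$-generic, and let $q$ be large in terms of $\epsilon$. Then the $\theta$-eigenspace satisfies $\len V_\theta\ll_\epsilon\len V/|U|$.
\end{lem}
\begin{proof}
Put $\epsilon'=\epsilon/(8r)$. For $\mathbf b\in\Z^f$ and a root $\beta=\beta_i$, write $\beta^{\mathbf b}=\prod_\iota(\iota\circ\beta)^{b_\iota}$. We claim that every $\epsilon/2$-generic $\theta'$ satisfies
\begin{equation}\label{string}
\len V_{\theta'}\ll_\epsilon q^{-f}\sum_{|\mathbf b|_\infty\leq\epsilon'q}\len V_{\theta'\beta^{\mathbf b}}.
\end{equation}
The root $\beta$ gives an action of $\SL_2(R)\rtimes T$ on $V$. Since $|T|$ is prime to $q$, it suffices to check \eqref{string} on simple modules for this group. The simple modules of $\SL_2(R)$ over $\overline\F_q$ are the $\bigotimes_\iota\Sym^{a_\iota}$ with $0\leq a_\iota<q$, and they extend to $\mathrm{GL}_2(R)$. So a simple module for $\SL_2(R)\rtimes T$ has a basis of vectors of weights $\lambda\beta^{-\mathbf j}$, for some character $\lambda$, with $0\leq j_\iota\leq a_\iota$.

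If $\lambda\beta^{-\mathbf j}=\theta'$, then $\theta'\circ\beta^\vee=\prod\iota^{a_\iota-2j_\iota}$. By \eqref{digits} there are only $O(1)$ such $\mathbf j$, and if there is one then $a_\iota\geq\epsilon q/4$ for all $\iota$. In that case at least $(\epsilon'q)^f$ indices lie within $\epsilon'q$ of $\mathbf j$. This proves \eqref{string}.

Apply \eqref{string} to $\beta_1,\dots,\beta_r$ in turn. By \eqref{digits}, the characters that occur remain $\epsilon/2$-generic. We obtain
$$\len V_\theta\ll_\epsilon q^{-fr}\sum_{\mathbf b_1,\dots,\mathbf b_r}\len V_{\theta\beta_1^{\mathbf b_1}\cdots\beta_r^{\mathbf b_r}}.$$
The map $\mathbf b\mapsto\prod\iota^{b_\iota}$ is injective in our range. Hence each character of $T$ occurs at most $|Z(R)|$ times in this sum.
\end{proof}

\subsection{Proof of Proposition \ref{prime}}
Put $V=H^*(\Gamma(\n),M\otimes\OO)$. The root groups over the residue fields are elementary abelian of bounded rank. The minimal free resolutions of their augmentation ideals therefore have bounded ranks in degrees at most $D$, and they can be chosen $T$-equivariant. Their tensor product resolves $I$. Its terms in degrees at most $D$ are sums of modules $\OO[U]\otimes\eta$, where $\eta$ runs over a list $\mathcal E$ of $O(1)$ characters of $T$. Now
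$$H^*(\Gamma_{TU},M\otimes\OO[U]\otimes\eta\theta)=V_{(\eta\theta)^{-1}}.$$
Since $q\nmid d$, dimension shifting gives
\begin{equation}\label{shift}
|\tau_q(\Gamma_{TU},M\otimes I\otimes\theta)|\ll\len H^*(\Gamma_{TU},M\otimes I\otimes\theta)\ll\sum_{\eta\in\mathcal E}\len V_{(\eta\theta)^{-1}}.
\end{equation}

It remains to choose $\Theta$. Each $\theta_0$ may be varied in a coset of the group of characters trivial on $Z(R_0)$. This group contains $\xi\circ\beta_i$ for every character $\xi$ of $R_0^\times$, and $\xi\circ\beta_i\circ\beta_i^\vee=\xi^2$. So its image under $\theta_0\mapsto x_\iota(\theta_0\circ\Nm\circ\beta_i^\vee)$ is a subgroup of $\R/\Z$ of order at least $(q-1)/2$. Consequently, for fixed $\eta$, $i$ and $\iota$, the number $x_\iota(\eta\theta\circ\beta_i^\vee)$ is within $\epsilon$ of $0$ for a proportion at most $2\epsilon+2/(q-1)$ of the choices.

There are $O(1)$ triples $(\eta,i,\iota)$. For a small fixed $\epsilon$ we may thus choose $\Theta$ so that every $\eta\theta$ is $\epsilon$-generic. The proposition follows from \eqref{shift} and Lemmas \ref{trade} and \ref{weights}. \qed

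\section{Congruences between coefficient systems}

Here $\ell\mid n$. Proposition \ref{amplify} is efficient when $B$ is comparable to $e$, but it then ignores the small elementary divisors. We show that their contribution is preserved by congruences.

\subsection{}
Let $\mathcal C$ be a bounded complex of finite free modules over $\OO$ or $\OO/\ell$. Write $\varpi^b$ for the elementary divisors of its differentials $\partial^j$, counted with multiplicity. For $0\leq B<e$ put
$$\lambda_B(\mathcal C)=\sum_j(-1)^j\sum_{b\leq B\text{ for }\partial^j}b,\qquad\nu_B(\mathcal C)=\sum_j\rk\mathcal C^j-2\,\#\{b\leq B\}.$$
These depend only on $\mathcal C/\ell$. A complex over $\OO$ is a direct sum of free modules and of complexes $\OO\xrightarrow{\varpi^b}\OO$. If its cohomology has finite length, this gives
\begin{equation}\label{long}
\Big|\sum_j(-1)^{j+1}\len H^j(\mathcal C)-\frac{\lambda_B(\mathcal C)}e\Big|\leq2\len\big(\varpi^{\lfloor B/2\rfloor}H^*(\mathcal C)\big).
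\end{equation}
For any complex over $\OO$, the module $H^*(\mathcal C/\ell)$ has exactly $\nu_B(\mathcal C)$ cyclic summands of length greater than $B$. Hence
\begin{equation}\label{nu}
\frac Be\,\nu_B(\mathcal C)\leq2\len\big(\varpi^{\lfloor B/2\rfloor}H^*(\mathcal C/\ell)\big).
\end{equation}

\begin{lem}\label{additive}
Let $0\to\mathcal C'\to\mathcal C\to\mathcal C''\to0$ be an exact sequence of such complexes over $\OO/\ell$, and suppose that $6B+2\leq e$. Put $\nu=\nu_B(\mathcal C')+\nu_B(\mathcal C'')$. Then $\nu_{2B}(\mathcal C)\leq\nu$ and
$$|\lambda_{2B}(\mathcal C)-\lambda_B(\mathcal C')-\lambda_B(\mathcal C'')|\leq4B\nu.$$
\end{lem}
\begin{proof}
Put $e'=\lfloor e/2\rfloor$. We first show that, modulo $\varpi^{e'}$, every complex over $\OO/\ell$ is a sum of two-term complexes. The Smith form of $\partial^j$ splits $\mathcal C^j$ as $\mathcal C^j_1\oplus\mathcal C^j_0$, where $\mathcal C_1^j$ corresponds to the exponents $b<e'$. Modulo $\varpi^{e'}$, the map $\partial^j$ kills $\mathcal C^j_0$. The relation $\partial^j\partial^{j-1}=0$ shows that, modulo $\varpi^{e'}$, the image of $\partial^{j-1}$ lies in $\mathcal C^j_0$. This proves the assertion.

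Working modulo $\varpi^{e'}$, write $\mathcal C'=\mathcal S'\oplus\mathcal L'$ and $\mathcal C''=\mathcal S''\oplus\mathcal L''$. Here $\mathcal S'$ and $\mathcal S''$ collect the summands $\varpi^b$ with $b\leq B$, and $\mathcal L'\oplus\mathcal L''$ has total rank $\nu$. Lift $\mathcal S'$ and $\mathcal S''$ to $\OO$.

The extension is given by a chain map $\mathcal C''\to\mathcal C'[1]$. Its component $\mathcal S''\to\mathcal S'[1]$ is a cocycle modulo $\varpi^{e'}$ in the complex $\mathrm{Hom}(\mathcal S'',\mathcal S')$, whose cohomology is killed by $\varpi^B$. It is therefore congruent modulo $\varpi^{e'-B}$ to a true cocycle. This defines an extension $\mathcal S$ of $\mathcal S''$ by $\mathcal S'$ over $\OO$. Its cohomology is killed by $\varpi^{2B}$, so
$$\nu_{2B}(\mathcal S)=0,\qquad\lambda_{2B}(\mathcal S)=\lambda_B(\mathcal C')+\lambda_B(\mathcal C'').$$

We have $e'-B\geq2B+1$. So, modulo $\varpi^{2B+1}$, the differentials of $\mathcal S$ arise from those of $\mathcal C$ by deleting $\nu$ rows and $\nu$ columns in all. For a matrix, let $r_x$ be the number of exponents $b\leq x$. It is the minimal number of generators of the image modulo $\varpi^{x+1}$, so deleting a row or a column lowers it by $0$ or $1$. Both assertions follow, since $\sum_{b\leq2B}b=\sum_{x=0}^{2B-1}(r_{2B}-r_x)$.
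\end{proof}

\begin{prop}\label{twomodules}
Suppose that $\n=nO_F$. Let $k\geq\rk M$, and put $B=\lfloor e/2^{k+4}\rfloor$ and $B_0=\lfloor B/2\rfloor$. For $\psi\in\Psi$ there is a number $\lambda(\psi)$, which depends on $k$ but not on $M$, such that
$$\big|\tau_\ell(M,\psi)-\tr(\sigma|M)\,\lambda(\psi)\big|\ll_kw_{B_0}(\Gamma_U,M\otimes\psi)+w_{B_0}(\Gamma_U,\OO/\ell\otimes\psi).$$
\end{prop}
\begin{proof}
Decompose $\mathcal C=C(\Gamma_U,\OO\otimes\psi)$ as $\bigoplus_\xi\mathcal C_\xi$ under the characters of $\Sigma$, and put
$$\lambda(\psi)=\frac1e\sum_\xi\sum_{g\text{ generator}}\xi(g)\,\lambda_B(\mathcal C_\xi).$$
Since $\ell O_F\supset\n$, the group $\Gamma_U$ acts on $M/\ell$ through an $\ell$-group. So $M\otimes\overline\F_\ell$ has a $\Gamma_U\rtimes\Sigma$-stable filtration whose quotients are the characters $\eta$ of $\Sigma$ occurring in $M$. Accordingly, $C(\Gamma_U,M\otimes\psi)^S/\ell$ is filtered with quotients $(\mathcal C\otimes\eta)^S/\ell$.

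Apply Lemma \ref{additive} along this filtration, doubling the threshold at each step. For $B\leq B'<e$, the complexes $\mathcal C_\xi$ satisfy $\nu_{B'}\leq\nu_B$ and $|\lambda_{B'}-\lambda_B|\leq B'\nu_B$. We therefore get
$$\lambda_{2^kB}\big(C(\Gamma_U,M\otimes\psi)^S\big)=\sum_\eta\lambda_B\big((\mathcal C\otimes\eta)^S\big)+O_k\big(B\nu_B(\mathcal C)\big).$$
Multiply by $\mu_S/e$ and sum over $S$. As $M$ is rational, $\sum_\eta\eta(g)=\tr(\sigma|M)$ for every generator $g$. By \eqref{artin}, the main term becomes $\tr(\sigma|M)\lambda(\psi)$. The errors are bounded by \eqref{long} and \eqref{nu}.
\end{proof}

\begin{prop}\label{frobenius}
There is an integer $B\geq0$ with $J(B)\ll a\ell$ such that every power $\chi$ of a character in $\Psi$ satisfies
$$\Big|\tau_\ell(M,\chi)-\frac1\ell\,\tau_\ell(M,\chi^\ell)\Big|\ll w_B(\Gamma_U,M\otimes\chi)+w_B(\Gamma_U,M\otimes\chi^\ell).$$
\end{prop}
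\begin{proof}
Put $\mathcal C(\chi)=C(\Gamma_U,M\otimes\chi)^S$. The complex $\mathcal C(\chi^\ell)/\ell$ is obtained from $\mathcal C(\chi)/\ell$ by base change along the endomorphism $x\mapsto x^\ell$ of $\OO/\ell$. This turns $\varpi^b$ into $\varpi^{\ell b}$. With $B_1=\lfloor(e-1)/\ell\rfloor$, we get
$$\lambda_{e-1}(\mathcal C(\chi^\ell))=\ell\,\lambda_{B_1}(\mathcal C(\chi)).$$
Apply \eqref{long} to both complexes and take $B=\lfloor B_1/2\rfloor$. Then $B+1\geq e/(2\ell)$, as required.
\end{proof}

\section{Application to torsion in cohomology}

\subsection{Proof of Theorem \ref{T1}}
Use a pair of kind (a). Let $\ell\neq q$. Then $H^*(\Gamma(\n),M\otimes\OO)$ is the direct sum of the $H^*(\Gamma_U,M\otimes\chi)$ for $\chi\in\widehat U$. The $T$-orbit of $\psi\in\Psi$ has $|T|/|Z(R)|\gg|U|$ elements. Lemma \ref{smith} thus gives $|\tau_\ell(M,\psi)|\ll h_\ell(M)/|U|$. For $\ell=q$, Proposition \ref{prime} gives the same bound for the average over $\Psi$. Summing over $\ell$ and applying Proposition \ref{limit}, we find
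$$h(\n,M)\gg v\,|U|\gg|\n|^{\dim\G-r}\,|\n|^{dr}.\qed$$

\subsection{Proof of Theorem \ref{T2}}
Use a pair of kind (b) or (c).

(1) Put $s=\tr(\sigma|M)$, $s'=\tr(\sigma|M')$ and
$$\Delta_\ell=\av_\psi\big(s'\tau_\ell(M,\psi)-s\,\tau_\ell(M',\psi)\big).$$
By Proposition \ref{limit} and our hypothesis, $|\sum_\ell\Delta_\ell\log\ell|\gg v$. We claim that for every $\ell$,
\begin{equation}\label{final}
|\Delta_\ell|\ll C^{\omega(n)}(1+a)^C\,v|\n|^{-\kappa}\big(h_\ell(M)+h_\ell(M')\big).
\end{equation}
If $\ell\nmid n$, this follows from Lemma \ref{smith} and Proposition \ref{amplify} with $B=0$.

If $\ell\mid n$, apply Proposition \ref{twomodules} to $M$ and $M'$ with the same $k$. The terms in $\lambda(\psi)$ cancel. Since $J(B_0)\ll a$, Proposition \ref{amplify} bounds the errors in terms of $h_\ell(M)$, $h_\ell(M')$ and $\dim H^*(\Gamma(\n),\F_\ell)$. The last number is at most $2h_\ell(M)$, because $\Gamma(\n)$ acts trivially on $M/\ell$. This proves \eqref{final}.

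Finally, $C^{\omega(n)}(1+a)^C$ is $O_\varepsilon(n^\varepsilon)$, and it is bounded when $n$ is prime. Summing \eqref{final} against $\log\ell$ gives (1).

(2) Fix $0<\alpha<1$. Let $t_0$ be the product of the primes $\ell$ whose exact power in $n$ exceeds $n^\alpha$. There are at most $1/\alpha$ of them, so $t_0\leq P(\n)^{1/\alpha}$. This time put
$$\Delta_\ell=\sum_{t\mid t_0}\frac{\mu(t)}t\av_\psi\tau_\ell(M,\psi^t).$$
Since $\sum_{t\mid t_0}\mu(t)/t\geq2^{-1/\alpha}$, Proposition \ref{limit} gives $|\sum_\ell\Delta_\ell\log\ell|\gg_\alpha v$.

If $\ell\mid t_0$, group the terms $t$ and $\ell t$ and apply Proposition \ref{frobenius}, for which $J(B)\ll P(\n)\log n$. Otherwise apply Lemma \ref{smith} and take $B=0$, for which $J(0)\ll n^\alpha\log n$. In both cases Proposition \ref{amplify} yields
$$|\Delta_\ell|\ll_\alpha C^{\omega(n)}\big(P(\n)^{1+1/\alpha}\,n^\alpha\log n\big)^C\,v|\n|^{-\kappa}\,h_\ell(M),$$
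with $C$ independent of $\alpha$. Sum against $\log\ell$, recall that $n\leq|\n|$, and take $\alpha$ small. \qed

\subsection{Comparison with completed cohomology, and what remains}
In towers of $\ell$-power level, the method of Calegari and Emerton \cite{CE} bounds the logarithm of the $\ell$-primary torsion from below by the covolume to the power $1-\dim X/\dim G$; see \cite[\S9]{BL}. For complex groups this exponent is $1/2$. In such towers Theorem \ref{T2}(2) gives $\kappa/(d\dim\G)-\varepsilon$. For $\SL_2(\C)^2$, $\SL_2(\C)^3$, $\SL_3(\C)$ and $\SL_4(\C)$, the main terms are $2/3$, $5/9$, $11/16$ and $7/10$. For $\SL_2(\C)^d$ with $d\geq4$ we do not improve on their bound in towers. Their method gives nothing at prime level.

We expect that $h(\n,M)\gg_\varepsilon|\n|^{\kappa-\varepsilon}$ for every $\G$, every large level and every $M$ with $c(M)\neq0$. We have not proved this in full. At prime level we obtain it in type $A_1$, and for inner forms of $\SL_3$ and $\SL_4$ up to the exceptional slope. That exception would disappear if the numbers $\lambda(\psi)$ of Proposition \ref{twomodules} were shown to be negligible. For the other groups we reach $\kappa$ only at square levels. We also do not treat weights for which \eqref{heat} fails, and we prove no matching upper bound.

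\begin{thebibliography}{99}

\bibitem{BL} N.~Bergeron and M.~Lipnowski, \emph{Twisted limit formula for torsion and cyclic base change}, J. \'Ec. polytech. Math. 4 (2017), 435--471. Numbering follows arXiv:1409.6749.

\bibitem{BV} N.~Bergeron and A.~Venkatesh, \emph{The asymptotic growth of torsion homology for arithmetic groups}, J. Inst. Math. Jussieu 12 (2013), 391--447.

\bibitem{BZ} J.-M.~Bismut and W.~Zhang, \emph{Milnor and Ray--Singer metrics on the equivariant determinant of a flat vector bundle}, Geom. Funct. Anal. 4 (1994), 136--212.

\bibitem{CE} F.~Calegari and M.~Emerton, \emph{Mod-$p$ cohomology growth in $p$-adic analytic towers of 3-manifolds}, Groups Geom. Dyn. 5 (2011), 355--366.

\bibitem{CV} F.~Calegari and A.~Venkatesh, \emph{A torsion Jacquet--Langlands correspondence}, Ast\'erisque 409 (2019).

\bibitem{Il} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978), 199--220.

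\bibitem{Ki} S.~Kionke, \emph{On lower bounds for cohomology growth in $p$-adic analytic towers}, Math. Z. 277 (2014), 709--723.

\bibitem{Lip} M.~Lipnowski, \emph{Equivariant torsion and base change}, Algebra Number Theory 9 (2015), 2197--2240.

\bibitem{MP} W.~M\"uller and J.~Pfaff, \emph{Analytic torsion and $L^2$-torsion of compact locally symmetric manifolds}, J. Differential Geom. 95 (2013), 71--119.

\bibitem{SX} P.~Sarnak and X.~Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. 64 (1991), 207--227.

\bibitem{TV} D.~Treumann and A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016), 177--228.

\end{thebibliography}

\end{document}
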